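\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{FRems}{Final Remarks}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\ball}{\mathbf{B_1}}
\newcommand{\conv}{\star}
\newcommand{\squ}{\mathbin{\square}}
\newcommand{\wstar}{weak$^\ast$}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\scrB}{\mathcal B}
\newcommand{\scrK}{\mathcal K}
\newcommand{\scrN}{\mathcal N}
\newcommand{\scrU}{\mathcal U}


\begin{document}
\title{A short proof of the Ghahramani--Lau conjecture}
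\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Losert, Neufang, Pachl and Stepr\={a}ns proved that $M(G)$ is strongly Arens
irregular for all locally compact groups $G$. We give a short,
self-contained proof. The problem is first reduced to compactly generated
groups. The inductive step for non-metrizable groups is then completed by
counting the jumps in a chain of compact normal subgroups. The
corresponding theorem for $L^1(G)$ is not used, and follows as a
consequence.
\end{abstract}
\maketitle

\section{Introduction}

The second dual of a Banach algebra carries two Arens products, and the two
topological centres measure how far these products agree. The algebra is
called strongly Arens irregular \cite{DaLa} if both centres reduce to the
algebra itself. In 1988, Lau--Losert \cite{LL} established this property for
the group algebra $L^1(G)$ of a locally compact group. Lau \cite{Lau} and
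Ghahramani--Lau \cite{GhLa} conjectured it for the measure algebra $M(G)$.
Neufang \cite{Neu05} treated two large classes of non-compact groups by a
factorization method (see \cite{Neu04}, and \cite{FG} for later
developments), and Losert--Neufang--Pachl--Stepr\={a}ns \cite{LNPS} settled
the general case. Their proof is the only one we know. The analogous
statement for hypergroups is false \cite{Lo}.

In this paper we give a much shorter proof. From \cite{LNPS} we keep the
use of mutually singular translates and the induction over quotients by
compact subgroups. Two changes account for most of the saving.

First, non-compactness is dealt with at the outset, so that the induction
involves only compactly generated groups and their quotient groups. This
removes the coset spaces of non-normal subgroups, the scale of classes of
measures indexed by cardinals, and the relative versions of the
factorization theorem. It also removes the appeal to the theorem of
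Lau--Losert.

Second, the induction is closed in a different way. In \cite[Section 9]{LNPS}
one constructs two cofinal families of compact subgroups, by separate
arguments for successor and limit cardinals, and this requires exact
formulas for the characters of quotient spaces. We use instead the
differences of consecutive Haar measures along one chain of subgroups,
which need not be cofinal. In any quotient of smaller weight one of these
differences vanishes, and that suffices for all uncountable cardinals at
once.

\section{Main Result and preliminaries}\label{sec:basics}

Scalars may be real or complex. Throughout, $G$ is a locally compact group
and $M=M(G)=C_0(G)^*$ is the algebra of bounded Radon measures with
convolution $\conv$. We write $\ball(X)$ for the closed unit ball of a
normed space $X$. For a closed subspace $A$ of $M$, its annihilator in
$M^*$ is $A^\circ$, and $A^{**}$ is identified with $A^{\circ\circ}$, the
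\wstar\ closure of $A$ in $M^{**}$.

For $\mu,\nu\in M$, $h\in M^*$ and $\fm,\fn\in M^{**}$, the formulas
\[
\pair{h\cdot\mu}{\nu}=\pair{h}{\mu\conv\nu},\quad
\pair{\fn\odot h}{\mu}=\pair{\fn}{h\cdot\mu},\quad
\pair{\fm\squ\fn}{h}=\pair{\fm}{\fn\odot h}
\]
define the first Arens product $\squ$, an associative extension of $\conv$.
In particular $\pair{\nu\odot h}{\mu}=\pair{h}{\mu\conv\nu}$. The maps
$\fn\mapsto\fn\odot h$ and $\fm\mapsto\fm\squ\fn$ are \wstar\ continuous.
The (left) \emph{topological centre} $Z_t(M^{**})$ consists of those $\fm$
for which $\fn\mapsto\fm\squ\fn$ is \wstar\ continuous too. It is a linear
space containing $M$.

\begin{mthm}[\cite{LNPS}]
If $G$ is a locally compact group, then $Z_t(M(G)^{**})=M(G)$.
\end{mthm}

\begin{mcor}
The algebra $M(G)$ is strongly Arens irregular.
\end{mcor}

\begin{proof}
The right topological centre for $G$ is the left one for the opposite
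group.
\end{proof}

Besides the elementary theory of convolution, we need four classical
results.
\begin{enumerate}
\item[(C1)] (Kakutani--Kodaira, \cite[8.7]{HR}) If $G$ is compactly
generated, every countable intersection of neighbourhoods of the identity
contains a compact normal subgroup $N$ with $G/N$ second countable.
\item[(C2)] (Mycielski \cite{Myc}, see \cite[19.1]{Ke}) If $X$ is a non-empty
Polish space without isolated points and $R\subseteq X\times X$ is
comeagre, there is a set $P\subseteq X$ of cardinality $2^{\aleph_0}$ with
$(x,y)\in R$ for all distinct $x,y\in P$.
\item[(C3)] (\cite[IV.8.6]{DS}) In an $L^1$-space, every weakly Cauchy
sequence converges weakly.
\item[(C4)] (\cite[V.5.6]{DS}) If $X$ is a Banach space, a linear functional
on $X^*$ whose restriction to $\ball(X^*)$ is \wstar\ continuous is given
by an element of $X$.
\end{enumerate}

The point mass at $x$ is $\delta_x$, and $\mu\conv\delta_x$ is called a
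\emph{translate} of $\mu$. For $\mu,\nu\geq0$ and a Borel set $E$ we have
\begin{equation}\label{eq:conv}
\mu\conv\nu(E)=\int\mu\conv\delta_x(E)\,d\nu(x),\qquad
\mu\conv\delta_x(E)=\mu(Ex^{-1}).
\end{equation}
We regard $L^1(G)$ as a closed ideal of $M$. The normalized Haar measure of
a compact normal subgroup $K$ is $\lambda_K$. These measures are central in
$M$ and satisfy $\lambda_K\conv\lambda_L=\lambda_{KL}$. Bounded continuous
functions are viewed as elements of $M^*$ by integration. For a bounded
Borel function $u$ and $h\in M^*$, define $uh\in M^*$ by
$\pair{uh}{\mu}=\pair{h}{u\mu}$.

Mutual singularity is written $\perp$. For sets of measures it is meant
elementwise. The norm is additive on sums of mutually singular measures,
so the Hahn--Banach theorem gives an extension principle:
\begin{enumerate}
\item[(E)] Functionals of norm at most $c$, given on mutually singular
subspaces of $M$, have a common extension $h\in M^*$ with $\norm h\leq c$.
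\end{enumerate}

An \emph{L-subspace} is a closed subspace $A$ of $M$ such that $\mu\in A$
and $\nu\ll\abs\mu$ imply $\nu\in A$. As $C_0(G)$ is dense in
$L^1(\abs\mu)$, it suffices for this that $fA\subseteq A$ for all
$f\in C_0(G)$. With $A^\perp=\{\mu\in M:\mu\perp A\}$ one has the Lebesgue
decomposition $M=A\oplus A^\perp$. (Given $\mu$, maximize $\abs\mu(E)$ over
the Borel sets $E$ with $1_E\mu\in A$. Then $1_{G\setminus E}\mu\perp A$.)
An \emph{L-ideal} is an L-subspace which is a two-sided ideal. In that case
both $A$ and $A^\perp$ are invariant under translation.

The \emph{weight} $w(G)$ is the least infinite cardinal $\tau$ such that
$G$ has a base of at most $\tau$ open sets. Then $C_0(G)$ has a dense
subset of cardinality at most $\tau$, and so $\abs M\leq2^{w(G)}$.

\begin{definition}[\cite{LNPS}]
For a cardinal $\theta$, a non-zero measure is \emph{$\theta$-thin} if it
has $\theta$ mutually singular translates.
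\end{definition}

In Section~\ref{sec:fact} we give three conditions on an L-ideal $A$ under
which $\fm\in Z_t(M^{**})$ and $\fm\squ A=\{0\}$ force $\fm=0$.
Section~\ref{sec:red} reduces the Main Theorem to a statement of this form.
The conditions are verified in Section~\ref{sec:metr} for $A=L^1(G)$ when
$G$ is second countable, and in Section~\ref{sec:chain} for the ideal
coming from the quotients of smaller weight when $w(G)$ is uncountable.
Section~\ref{sec:general} contains the induction.

\section{Factorization by translates}\label{sec:fact}

The next lemma is a form of the factorization argument of
\cite{Neu04,Neu05} and \cite[Sections 3 and 4]{LNPS}. It is stated so as to
apply both to translates of compact sets and to translates of thin measures.

\begin{lemma}\label{lem:fact}
Let $A$ be an L-ideal and $\theta$ an infinite cardinal. Let $\scrB$ be an
upwards directed family of at most $\theta$ subspaces of $A^\perp$ whose
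union is norm dense in $A^\perp$. Assume:
\begin{enumerate}
\item[$(*)$] given $B\in\scrB$ and fewer than $\theta$ translates of members
of $\scrB$, some translate of $B$ is singular to all of them.
\end{enumerate}
If $D\subseteq\ball(A^\circ)$ and $\abs D\leq\theta$, then the restriction
of any $\fm\in Z_t(M^{**})$ to the \wstar\ closure of $D$ is \wstar\
continuous.
\end{lemma}

\begin{proof}
Well-order $\scrB\times D$ so that each element has fewer than $\theta$
predecessors. Using $(*)$, choose $x_{B,g}\in G$ recursively so that the
subspaces $B\conv\delta_{x_{B,g}}$ of $A^\perp$, for
$(B,g)\in\scrB\times D$, are mutually singular. By (E) there is
$h\in\ball(A^\circ)$ with
\[
\pair{h}{\mu\conv\delta_{x_{B,g}}}=\pair{g}{\mu}
\qquad(B\in\scrB,\ g\in D,\ \mu\in B).
\]
The functional $\delta_{x_{B,g}}\odot h$ has norm at most $1$ and agrees
with $g$ on $A+B$. Hence it tends \wstar\ to $g$ as $B$ increases. So the
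\wstar\ compact set $C=\ball(M^{**})\odot h$ contains $D$ and its closure.

The map $\fn\mapsto\fn\odot h$ from $\ball(M^{**})$ onto $C$ is a
continuous surjection between compact Hausdorff spaces, hence a quotient
map. Its composition with $\fm$ is the continuous function
$\fn\mapsto\pair{\fm\squ\fn}{h}$. Therefore $\fm$ is continuous on $C$.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $\fm\in Z_t(M^{**})$ and $g\in M^*$. If $\pair{\fm}{ug}=0$ for all
$u\in C_c(G)$, then $\pair{\fm}{g}=0$.
\end{corollary}

\begin{proof}
We may assume that $G$ is not compact and that $\norm g\leq1$. Let $\scrU$
be a cover of $G$ by relatively compact open sets, of the least possible
cardinality $\theta$. As $\theta$ is infinite, we can take $\scrU$ closed
under finite unions. Let $A=\{0\}$ and $\scrB=\{1_UM:U\in\scrU\}$. Given
$U\in\scrU$ and fewer than $\theta$ sets $U_iy_i$ with $U_i\in\scrU$, there
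is a point $x$ outside all the relatively compact open sets $U^{-1}U_iy_i$.
Then $Ux$ misses every $U_iy_i$, so $(*)$ holds.

Choose $u_U\in C_c(G)$ with $1_U\leq u_U\leq1$. Then $u_Ug\to g$ \wstar\ as
$U$ increases. Lemma~\ref{lem:fact} with $D=\{u_Ug:U\in\scrU\}$ gives
$\pair{\fm}{g}=\lim_U\pair{\fm}{u_Ug}=0$.
\end{proof}

\begin{corollary}\label{cor:thin}
Let $A$ be an L-ideal and $\theta\geq\abs M$. If every non-zero positive
measure in $A^\perp$ is $\theta$-thin, then
$Z_t(M^{**})\subseteq A^\perp+A^{**}$.
\end{corollary}

\begin{proof}
Let $\scrB$ consist of the spaces $\{\nu\in M:\nu\ll\mu\}$ with
$0\leq\mu\in A^\perp$. A bounded measure is singular to all but countably
many members of any mutually singular family. Since $\theta$ is
uncountable, thinness implies $(*)$. The \wstar\ topology of $M^*$ has a
base of at most $\theta$ sets, so we can take $D$ dense in
$\ball(A^\circ)$. Thus any $\fm\in Z_t(M^{**})$ is \wstar\ continuous on
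the unit ball of $A^\circ=(M/A)^*$. By (C4), it agrees on $A^\circ$ with
some $\sigma\in M$, which may be chosen in $A^\perp$. Then
$\fm-\sigma\in A^{\circ\circ}=A^{**}$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $A$ be an L-ideal with the following properties.
\begin{enumerate}
\item[(i)] There is $\fe\in A^{**}$ such that $a\squ\fe=a$ for all
$a\in A$.
\item[(ii)] Every non-zero positive measure in $A^\perp$ is
$2^{w(G)}$-thin.
\item[(iii)] For every non-zero $\sigma\in A^\perp$ there is
$\fn\in A^{**}$ with $A\squ\fn=\{0\}$ and $\sigma\squ\fn\neq0$.
\end{enumerate}
If $\fm\in Z_t(M^{**})$ and $\fm\squ A=\{0\}$, then $\fm=0$.
\end{proposition}

\begin{proof}
As $\fm\in Z_t(M^{**})$, we have $\fm\squ A^{**}=\{0\}$. By (ii) and
Corollary~\ref{cor:thin}, $\fm=\sigma+\fm'$ with $\sigma\in A^\perp$ and
$\fm'\in A^{**}$. If $\fn\in A^{**}$ and $A\squ\fn=\{0\}$, then
$\fm'\squ\fn=0$ by continuity in the first variable, and hence
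$\sigma\squ\fn=\fm\squ\fn=0$. So (iii) gives $\sigma=0$, that is,
$\fm\in A^{**}$. Now (i) and continuity in the first variable give
$\fm=\fm\squ\fe=0$.
\end{proof}

\section{Subgroups and quotients}\label{sec:red}

Let $Z_0(G)$ be the set of those $\fm\in Z_t(M(G)^{**})$ which vanish on
$C_0(G)$. The restriction of any $\fm\in Z_t(M^{**})$ to $C_0(G)$ is a
measure $\mu$, and $\fm-\mu\in Z_0(G)$. So the Main Theorem amounts to
$Z_0(G)=\{0\}$.

\begin{lemma}\label{lem:red}
Let $\fm\in Z_0(G)$.
\begin{enumerate}
\item $\fm\squ L^1(G)=\{0\}$.
\item If $K$ is a compact normal subgroup and $Z_0(G/K)=\{0\}$, then
$\fm\squ\lambda_K=0$.
\item If $Z_0(H)=\{0\}$ for all compactly generated open subgroups $H$ of
$G$, then $\fm=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in L^1(G)$ and $h\in M^*$. The map $x\mapsto\delta_x\conv a$ is
bounded and norm continuous, and $\mu\conv a=\int\delta_x\conv a\,d\mu(x)$
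as a Bochner integral. Hence $a\odot h$ is the bounded continuous function
$\varphi(x)=\pair{h}{\delta_x\conv a}$. For $u\in C_c(G)$ we have
$u\varphi\in C_0(G)$, so Corollary~\ref{cor:tight} gives
$\pair{\fm\squ a}{h}=\pair{\fm}{\varphi}=0$.

For the other two parts, let $Q=G/K$ or $Q=H$, and define bounded linear
maps $r\colon M(G)\to M(Q)$ and $j\colon M(Q)\to M(G)$ as follows. For
$Q=G/K$, let $r\mu$ be the image measure of $\mu$, and let $j\nu$ be the
$K$-invariant measure with image $\nu$. Then $jr\mu=\mu\conv\lambda_K$. For
$Q=H$, let $r$ be restriction and $j$ extension by zero. Then
$jr\mu=1_H\mu$. In both cases $r^*$ maps $C_0(Q)$ into $C_0(G)$, and
$(r\mu)\conv\nu=r(\mu\conv j\nu)$. Taking \wstar\ limits, first in $\nu$
and then in $\mu$, we obtain
\[
(r^{**}\fm)\squ\fn=r^{**}(\fm\squ j^{**}\fn)\qquad(\fn\in M(Q)^{**}).
\]
The right side is \wstar\ continuous in $\fn$. Thus
$r^{**}\fm\in Z_0(Q)=\{0\}$, and so $(jr)^{**}\fm=0$.

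For $Q=G/K$ this is (2). For $Q=H$ it says that $\pair{\fm}{1_Hg}=0$ for
all $g\in M^*$. Each $u\in C_c(G)$ is supported in a compactly generated
open subgroup $H$, and then $ug=1_H(ug)$. So (3) follows from
Corollary~\ref{cor:tight}.
\end{proof}

\section{Proof of the Main Theorem --- second countable case}
\label{sec:metr}

Thinness of singular measures is due to Prokaj \cite{Pr} for the real line
and to \cite[Section 5]{LNPS} in general. We derive it from Mycielski's
theorem, which \cite{LNPS} applies to groups that are not locally compact.
The use of weak sequential completeness for topological centres goes back
to \cite{LL}.

\begin{theorem}\label{th:metr}
If $G$ is second countable, then $Z_0(G)=\{0\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:red}(1), it suffices to check the conditions of
Proposition~\ref{prop:crit} for $A=L^1(G)$.

(i) Let $(e_k)$ be a sequence of probability measures in $A$ whose supports
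shrink to the identity. Then $a\conv e_k\to a$ in norm for $a\in A$. So any
\wstar\ cluster point $\fe\in A^{**}$ of $(e_k)$ will do.

(ii) Let $\mu\in A^\perp$ be positive and non-zero. Then $G$ is not
discrete, so it is a Polish space without isolated points. The set
\[
W=\{x:\mu\conv\delta_x\perp\mu\}
 =\{x:\norm{\mu\conv\delta_x-\mu}=2\norm\mu\}
\]
is a $G_\delta$-set, because $x\mapsto\norm{\mu\conv\delta_x-\mu}$ is lower
semicontinuous and bounded by $2\norm\mu$. Let $E$ be a Haar null Borel set
carrying $\mu$. For all positive $a\in A$ we have $\mu\conv a(E)=0$. By
\eqref{eq:conv}, $\mu\conv\delta_x(E)=0$ for almost all $x$, so $W$ is
dense. The map $(x,y)\mapsto xy^{-1}$ is continuous and open, so the
preimage of $W$ is a dense $G_\delta$-set in $G\times G$. By (C2) there is
a set $P$ of cardinality $2^{\aleph_0}$ such that $xy^{-1}\in W$, that is,
$\mu\conv\delta_x\perp\mu\conv\delta_y$, for all distinct $x,y\in P$.

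(iii) Let $0\neq\sigma\in A^\perp$. The sequence $(\sigma\conv e_k)$ lies in
$A$ and converges pointwise on $C_0(G)$ to $\sigma\notin A$. By (C3) it is
not weakly Cauchy. Hence $(e_k)$ has \wstar\ cluster points $\fe,\fe'$ with
$\sigma\squ\fe\neq\sigma\squ\fe'$. Take $\fn=\fe-\fe'$.
\end{proof}

\section{Chains of compact normal subgroups}\label{sec:chain}

In this section $G$ is compactly generated and $\tau=w(G)$ is uncountable.
We identify $\tau$ with the set of ordinals of cardinality less than
$\tau$. Let $\scrK$ be the family of compact normal subgroups $K$ with
$w(G/K)<\tau$, and let $\scrN\subseteq\scrK$ consist of those with
$w(G/K)=\aleph_0$. By (C1) and uniform continuity,
\begin{enumerate}
\item[(P)] for any countable set of functions in $C_0(G)$ there is
$N\in\scrN$ such that all of them are constant on the cosets of $N$.
\end{enumerate}
For a non-empty family of compact normal subgroups $K_i$ with intersection
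$K$, we have
\begin{equation}\label{eq:weight}
w(G/K)\leq\sum_i w(G/K_i).
\end{equation}
Indeed, the diagonal map $G/K\to\prod_iG/K_i$ is a continuous injection.
Every point of the product has a neighbourhood with compact preimage
(restrict one coordinate to a compact neighbourhood), so the map is an
embedding. By \eqref{eq:weight}, $\scrK$ is downwards directed, and nets
indexed by $\scrK$ are taken in this direction. Define $A$ to be the norm
closure of
\[
\bigcup_{K\in\scrK}M\conv\lambda_K .
\]

\begin{lemma}\label{lem:ideal}
$A$ is an L-ideal, and there is $\fe\in A^{**}$ with $a\squ\fe=a$ for all
$a\in A$.
\end{lemma}

\begin{proof}
The union above is a directed union of ideals, so $A$ is a closed ideal.
For $a\in A$ we have $\lim_K a\conv\lambda_K=a$ in norm, so we can take for
$\fe$ a \wstar\ cluster point of $(\lambda_K)_{K\in\scrK}$. Now let
$a=a\conv\lambda_K$ with $K\in\scrK$, and let $f\in C_0(G)$. By (P), after
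decreasing $K$ within $\scrK$, we may assume that $f$ is constant on the
cosets of $K$. Then $(fa)\conv\lambda_K=f(a\conv\lambda_K)=fa$. It follows
that $fA\subseteq A$.
\end{proof}

The other two conditions of Proposition~\ref{prop:crit} both come from the
following chain. It is a pared-down version of the one in
\cite[Section 8]{LNPS}, where the conclusion of Lemma~\ref{lem:thin} is
also obtained.

\begin{lemma}\label{lem:chain}
Let $0\leq\mu\in A^\perp$ and $K_0\in\scrN$. There are a decreasing chain
$(K_\alpha)_{\alpha<\tau}$ in $\scrK$, starting at $K_0$, and Borel sets
$E_\alpha$ such that for all $\alpha<\tau$
\begin{equation}\label{eq:chain}
\mu(G\setminus E_\alpha)=0,\qquad
\mu\conv\lambda_{K_\alpha}(E_\alpha)=0,\qquad
E_\alpha K_{\alpha+1}=E_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We choose groups $N_\alpha\in\scrN$ recursively. At stage $\alpha$ put
$K_\alpha=K_0\cap\bigcap_{\beta<\alpha}N_\beta$. By \eqref{eq:weight},
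$w(G/K_\alpha)\leq\abs\alpha+\aleph_0<\tau$. So
$\mu'=\mu\conv\lambda_{K_\alpha}$ lies in $A$ and is singular to $\mu$.
Since $C_0(G)$ is dense in $L^1(\mu+\mu')$, some sequence $(f_k)$ in
$C_0(G)$ tends to $1$ almost everywhere for $\mu$ and to $0$ almost
everywhere for $\mu'$. Put $E_\alpha=\{x:f_k(x)\to1\}$, and let $N_\alpha$
be given by (P) for the functions $f_k$.
\end{proof}

\begin{lemma}\label{lem:thin}
Every non-zero positive $\mu\in A^\perp$ is $2^\tau$-thin.
\end{lemma}

\begin{proof}
Take a chain as in Lemma~\ref{lem:chain}. By \eqref{eq:conv} and
\eqref{eq:chain} there are $x_\alpha\in K_\alpha$ with
$\mu\conv\delta_{x_\alpha}(E_\alpha)=0$. Since $E_\alpha$ carries $\mu$ and
is $K_{\alpha+1}$-invariant,
\begin{equation}\label{eq:coset}
\mu\conv\delta_y\perp\mu\qquad\text{for all }y\in x_\alpha K_{\alpha+1}.
\end{equation}
For a finite set $F=\{\alpha_1>\dots>\alpha_n\}\subseteq\tau$ put
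$p(F)=x_{\alpha_1}\cdots x_{\alpha_n}\in K_0$, the empty product being the
identity. As $F$ increases, the families $(p(T\cap F))_{T\subseteq\tau}$
form a net in a product of copies of the compact group $K_0$. Let
$(y_T)_{T\subseteq\tau}$ be a cluster point.

Let $T\neq T'$, and let $\alpha$ be the least ordinal at which these sets
differ, say $\alpha\in T\setminus T'$. Whenever $\alpha\in F$, the factors
with index below $\alpha$ cancel in $p(T\cap F)\,p(T'\cap F)^{-1}$. This
element therefore lies in the closed set
$K_{\alpha+1}x_\alpha K_{\alpha+1}=x_\alpha K_{\alpha+1}$. Hence
$y_Ty_{T'}^{-1}\in x_\alpha K_{\alpha+1}$, and \eqref{eq:coset} gives
$\mu\conv\delta_{y_T}\perp\mu\conv\delta_{y_{T'}}$.
\end{proof}

The next lemma takes the place of the cofinal families of
\cite[Section 9]{LNPS}.

\begin{lemma}\label{lem:jump}
For every non-zero $\sigma\in A^\perp$ there is $\fn\in A^{**}$ with
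$A\squ\fn=\{0\}$ and $\sigma\squ\fn\neq0$.
\end{lemma}

\begin{proof}
Applying (P) to a function $f$ with $\int f\,d\sigma\neq0$, we find
$K_0\in\scrN$ with $\sigma\conv\lambda_{K_0}\neq0$. Take the chain of
Lemma~\ref{lem:chain} for $\mu=\abs\sigma$, and put
\[
\sigma_\alpha=\sigma\conv\lambda_{K_\alpha},\qquad
d_\alpha=\lambda_{K_{\alpha+1}}-\lambda_{K_\alpha}\in A .
\]
We have $\abs{\sigma_\alpha}\leq\mu\conv\lambda_{K_\alpha}$. So, by
\eqref{eq:chain}, the set $E_\alpha$ is null for $\sigma_\alpha$ and
carries $\sigma_\beta$ for every $\beta>\alpha$. Thus the measures
$\sigma_\alpha$ are mutually singular. Also
$\norm{\sigma_\alpha}\geq\norm{\sigma_0}>0$, since
$\sigma_\alpha\conv\lambda_{K_0}=\sigma_0$. By (E) there is $h\in M^*$ with
$\pair{h}{\sigma_\alpha}=0$ for even ordinals $\alpha$ and
$\pair{h}{\sigma_\alpha}=1$ for odd ones. Then
\begin{equation}\label{eq:one}
\abs{\pair{h}{\sigma\conv d_\alpha}}=1\qquad(\alpha<\tau).
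\end{equation}

Let $K\in\scrK$ and fix a base of $G/K$ of cardinality less than $\tau$.
The closed sets $C_\alpha=KK_\alpha/K$ decrease. Whenever
$C_\alpha\neq C_{\alpha+1}$, some basic set meets $C_\alpha$ and misses
$C_{\alpha+1}$, and no basic set does this for two different $\alpha$. So
$C_\alpha=C_{\alpha+1}$ for some $\alpha=\alpha(K)<\tau$, and for this
index
\[
\lambda_K\conv d_{\alpha}=\lambda_{KK_{\alpha+1}}-\lambda_{KK_\alpha}=0 .
\]
Let $\fn\in A^{**}$ be a \wstar\ cluster point of the bounded net
$(d_{\alpha(K)})_{K\in\scrK}$. If $a\in M\conv\lambda_L$ with $L\in\scrK$,
then $a\conv d_{\alpha(K)}=a\conv\lambda_K\conv d_{\alpha(K)}=0$ for all
$K\subseteq L$ in $\scrK$. Hence $A\squ\fn=\{0\}$. On the other hand,
\eqref{eq:one} gives $\abs{\pair{\sigma\squ\fn}{h}}=1$.
\end{proof}

\section{Proof of the Main Theorem --- arbitrary groups}\label{sec:general}

\begin{theorem}
$Z_0(G)=\{0\}$ for every locally compact group $G$.
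\end{theorem}

\noindent
As noted in Section~\ref{sec:red}, this is the Main Theorem.

\begin{proof}
By Lemma~\ref{lem:red}(3) it suffices to consider compactly generated
groups. For these we use induction on $w(G)$. The case $w(G)=\aleph_0$ is
Theorem~\ref{th:metr}. Let $w(G)$ be uncountable, let $\scrK$ and $A$ be as
in Section~\ref{sec:chain}, and let $\fm\in Z_0(G)$. For $K\in\scrK$ the
group $G/K$ is compactly generated and has smaller weight. So
$\fm\squ\lambda_K=0$ by the inductive hypothesis and
Lemma~\ref{lem:red}(2). Since $M\conv\lambda_K=\lambda_K\conv M$, it
follows that $\fm\squ A=\{0\}$. By Lemmas \ref{lem:ideal}, \ref{lem:thin}
and \ref{lem:jump}, Proposition~\ref{prop:crit} applies, and $\fm=0$.
\end{proof}

\begin{FRems}
(a) The theorem of Lau--Losert \cite{LL} now follows. Let $A=L^1(G)$,
$\fm\in Z_t(A^{**})$ and $h\in M^*$. As in the proof of
Lemma~\ref{lem:fact}, $\fm$ is \wstar\ continuous on the compact set
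$C=\ball(A^{**})\odot(h|A)\subseteq A^*$. Let $(e_i)$ be an approximate
identity of $A$ consisting of probability measures. For $\nu\in\ball(M)$ we
have $(\nu\odot h)|A=\lim_i(\nu\conv e_i)\odot(h|A)\in C$. Hence
$\fn\mapsto(\fn\odot h)|A$ maps $\ball(M^{**})$ continuously into $C$, and
$\fn\mapsto\pair{\fm\squ\fn}{h}$ is \wstar\ continuous by (C4). Thus
$\fm\in Z_t(M^{**})\cap A^{**}=M\cap A^{**}=A$.

(b) The short argument for Polish groups at the end of \cite{LNPS} fits
into the present scheme. For $A=\{0\}$, Lemma~\ref{lem:fact} and
Corollary~\ref{cor:thin} make no use of local compactness. Let $G$ be
Polish and not locally compact, so that its compact subsets are nowhere
dense. A non-zero measure is carried by a $\sigma$-compact set $E$, and
$E^{-1}E$ is meagre. By (C2), applied to
$\{(x,y):xy^{-1}\notin E^{-1}E\}$, there are $2^{\aleph_0}$ disjoint sets
$Ex$. So the measure is $2^{\aleph_0}$-thin. As $\abs{M(G)}=2^{\aleph_0}$,
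Corollary~\ref{cor:thin} gives $Z_t(M(G)^{**})=M(G)$ for these groups as
well.
\end{FRems}

\end{document}
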